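\documentclass[10pt]{amsart}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\indc}{\mathbf{1}}
\newcommand{\pd}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[A Jacobian Proof of Optimal Regularity]{A Jacobian Proof of the Optimal Regularizing Effect for Scalar Conservation Laws}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Golse and Perthame proved that a bounded weak solution of a one-dimensional scalar conservation law with uniformly convex flux belongs to $B^{1/3,3}_{\infty,loc}$ when its entropy productions are signed Radon measures. We give an elementary proof, with no kinetic formulation and no doubling of variables. It rests on the fact that the Jacobian determinant of the local mean and the local standard deviation of the solution has integral zero. The proof also covers their degenerate convex fluxes, and it uses only one entropy. As a consequence, for a uniformly convex flux, the kinetic formulation holds as soon as one uniformly convex entropy has finite production. This answers a question of the same authors.
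\end{abstract}

\maketitle

\section{Introduction}

Let $u\equiv u(t,x)\in\bR$ be a bounded weak solution of the scalar conservation law
\begin{equation}\label{CL}
\pd_tu+\pd_xa(u)=0\,,\qquad t>0\,,\ x\in\bR\,.
\end{equation}
To an entropy $\eta$, with entropy flux $q$ given by $q'=\eta'a'$, one associates the entropy production
$$
\pd_t\eta(u)+\pd_xq(u)\,.
$$
This distribution vanishes if $u$ is of class $C^1$, but in general it does not if $u$ has jumps. Suppose that $a$ is uniformly convex. If the production of every convex entropy is nonpositive, then $u$ is locally of bounded variation, by the work of Lax \cite{Lax} and Oleinik \cite{Oleinik}.

If the entropy productions are only known to be signed Radon measures, the $BV$ bound is lost, but some fractional regularity survives. Velocity averaging gives derivatives of every order below $1/3$ \cite{LPT,JP}. De Lellis and Westdickenberg \cite{DW} showed that one cannot do better than the Besov space $B^{1/3,3}_{\infty,loc}$, and Golse and Perthame \cite{GP} proved that this space is reached. Here, for $p>1$ and $\Omega\subset\bR^2$ open, a bounded function $u$ belongs to $B^{1/p,p}_{\infty,loc}(\Omega)$ if, for each compact $K\subset\Omega$,
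$$
\iint_K|u(t+\tau,x+\xi)-u(t,x)|^p\,dxdt=O(|\tau|+|\xi|)\quad\hbox{ as }(\tau,\xi)\to0\,.
$$

The earlier proofs known to us all use a continuum of entropies. In \cite{GP} these are encoded in a kinetic formulation, and an interaction identity is applied to every pair of velocities, once for the space variable and once for the time variable; see \cite{GL,LLP} for developments of this method. The shortest version is that of Goldman, Josien and Otto \cite{GJO}, who recast it as a modified K\'arm\'an-Howarth-Monin identity. Their identity is a brief computation, carried out for smooth periodic solutions with a source term. It involves the entropies $v\mapsto|v-w|(v-w)$, where $w$ is the value of $u$ at a second point. To apply it to the weak solutions above, one must first produce a single measure dominating the productions of all these entropies, and then justify the two-point computation.

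With one entropy, the known result was the weaker regularity $B^{1/4,4}_{\infty,loc}$, due to Golse \cite{Golse}; see also \cite[Theorem 5.1]{GP}. The study of this case by Lamy and Otto \cite{LO} likewise relies on a quartic estimate.

The aim of this paper is to prove the theorem of Golse and Perthame directly from the conservation law and one entropy relation.

\begin{Thm}\label{T-Main}
Let $\Omega\subset\bR^2$ be open, and let $u\in L^\infty(\Omega)$ satisfy $|u|\le M$. Let $a\in C^1(\bR)$ be such that, for some $\alpha>0$ and $\beta\ge1$,
\begin{equation}\label{Hyp-a}
a'(v)-a'(w)\ge\alpha(v-w)^\beta\,,\qquad -M\le w<v\le M\,.
\end{equation}
Let $\eta\in C^2(\bR)$ satisfy $\eta''>0$, and let $q'=\eta'a'$. If
\begin{equation}\label{Syst}
\nu:=\pd_tu+\pd_xa(u)\quad\hbox{ and }\quad\mu:=\pd_t\eta(u)+\pd_xq(u)
\end{equation}
are signed Radon measures on $\Omega$, then $u\in B^{1/p,p}_{\infty,loc}(\Omega)$ with $p=2+\beta$.
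\end{Thm}

The main theorem of \cite{GP} (Theorem 1.1 there) follows by taking $\Omega=\bR_+^*\times\bR$, $\nu=0$, $\beta=1$ and $\eta(v)=v^2$. Its extension to degenerate fluxes \cite[Theorem 4.1]{GP} follows as well. That result assumes (\ref{Hyp-a}) and the kinetic equation
\begin{equation}\label{Kin}
\pd_tf+a'(v)\pd_xf=\pd_vm\,,\qquad f(t,x,v)=\indc_{0<v<u(t,x)}-\indc_{u(t,x)<v<0}\,,
\end{equation}
with $m$ a signed Radon measure. Testing (\ref{Kin}) with $\zeta(v)$ and $2v\zeta(v)$, where $\zeta\in C_c^\infty(\bR)$ equals $1$ on $[-M,M]$, shows that $\nu$ and $\mu$ are Radon measures for $\eta(v)=v^2$.

Our proof has no velocity variable and no kinetic measure, and one identity serves for both space and time. Section \ref{S-Jac} derives this identity from the fact that a Jacobian determinant integrates to zero. Section \ref{S-Reg} estimates its two sides, using the Cauchy-Schwarz and H\"older inequalities and a geometric series. No result from the literature is invoked. Section \ref{S-Kin}, which is not needed for Theorem \ref{T-Main}, deduces the kinetic formulation from one entropy relation.

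Several ingredients are borrowed. Pairing the two equations (\ref{Syst}) in a determinant, and the sign of the function $\Delta$ in (\ref{Delta}), come from Tartar's compensated compactness \cite{Tartar}. The quantitative form of that sign is in \cite{Golse} and \cite[Lemma 5.2]{GP}. The relative entropy is that of Dafermos and DiPerna \cite{Dafermos,DiPerna}, and the local variance is the commutator of Constantin, E and Titi \cite{CET}. Giving up one power to obtain a bounded test function is a familiar device for elliptic equations with measure data \cite{BG}. We have not found elsewhere the use of the local standard deviation as a weight, nor the kernel (\ref{rho}) in this role.

\section{The Jacobian Identity}\label{S-Jac}

Let $a,\eta,q$ be as in Theorem \ref{T-Main}, normalized by adding constants so that $a(0)=\eta(0)=q(0)=0$. In this section $u$ is defined on $\bR^2$, has compact support and satisfies $|u|\le M$. The distributions $\mu$ and $\nu$ in (\ref{Syst}) are assumed to be finite measures on $\bR^2$. The letter $C$ denotes positive constants depending only on $M,a,\eta,\alpha,\beta$.

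Fix $h>0$. We average in $x$ at scale $h$ with a staircase probability density:
\begin{equation}\label{rho}
\la g\ra(t,x):=\int_\bR\rho(y)g(t,x+hy)\,dy\,,\qquad\rho(y):=\tfrac45\,9^{-|j|}\ \hbox{ for }j\le y<j+1\,,\ j\in\bZ\,.
\end{equation}
With $b_j:=\rho(j-1)-\rho(j)$ and $\gamma:=32/45$, one has $\sum_jb_j=0$ and
\begin{equation}\label{dx}
h\,\pd_x\la g\ra(t,x)=\sum_{j\in\bZ}b_j\,g(t,x+jh)\,,\qquad
b_j=\begin{cases}\gamma\,9^{1-j}&\hbox{ if }j\ge1\,,\\ -\gamma\,9^{j}&\hbox{ if }j\le0\,.\end{cases}
\end{equation}
Fix also $\kappa>0$, whose only role is to prevent division by zero, and set
$$
U:=\la u\ra\,,\quad A:=\la a(u)\ra\,,\quad E:=\la\eta(u)\ra\,,\quad Q:=\la q(u)\ra\,,\quad\sigma:=\sqrt{\kappa^2+E-\eta(U)}\,.
$$
For $\eta(v)=v^2$, the quantity $E-\eta(U)$ is the local variance of $u$. In general, the relative entropy $\eta(v|c):=\eta(v)-\eta(c)-\eta'(c)(v-c)$ lies between $C^{-1}(v-c)^2$ and $C(v-c)^2$ for $|v|,|c|\le M$. Since $\la\eta(u|c)\ra=E-\eta(U)+\eta(U|c)$ for each constant $c$, one has
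\begin{equation}\label{min}
\sigma^2=\kappa^2+\min_{|c|\le M}\la\eta(u|c)\ra\,,\qquad\hbox{ the minimum being attained at }c=U\,.
\end{equation}

The object to be estimated is
$$
J:=\iint\frac{U_xQ_x-A_xE_x}{\sigma}\,dxdt\,,
$$
where the subscripts $t$ and $x$ denote partial derivatives.

In order to differentiate in time, take a mollifier $\theta\ge0$ on $\bR^2$, smooth, compactly supported and of integral $1$. Replace $\la g\ra$ by $\la\theta*g\ra$ in the definitions of $U,A,E,Q,\sigma$, and call $J^\theta$ the resulting value of $J$. This is again an average, so (\ref{min}) holds for it. The mollified quantities satisfy
$$
U_t+A_x=\la\theta*\nu\ra\,,\qquad E_t+Q_x=\la\theta*\mu\ra\,,\qquad 2\sigma\nabla\sigma=\nabla E-\eta'(U)\nabla U\,.
$$
Therefore
$$
2\sigma(U_x\sigma_t-U_t\sigma_x)=U_xE_t-U_tE_x=U_x\la\theta*\mu\ra-E_x\la\theta*\nu\ra-(U_xQ_x-A_xE_x)\,.
$$
The Jacobian $U_x\sigma_t-U_t\sigma_x=\pd_t(\sigma U_x)-\pd_x(\sigma U_t)$ has integral zero, because $\sigma$ is bounded while $\nabla U$ vanishes for large $|t|$ and decays exponentially in $x$. Dividing by $\sigma$ and integrating gives the identity
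\begin{equation}\label{Jac}
J^\theta=\iint\frac{U_x\la\theta*\mu\ra-E_x\la\theta*\nu\ra}{\sigma}\,dxdt\,.
\end{equation}
As $\theta$ shrinks to the Dirac mass, the mollified $U_x,A_x,E_x,Q_x$ converge in $L^2$ by (\ref{dx}), and the mollified $\sigma\ge\kappa$ converges a.e. Hence $J^\theta\to J$.

The following picture explains the construction. If $\rho$ were the indicator function of $[0,1]$, the numerator of $J$ would be of size $h^{-2}|u(t,x+h)-u(t,x)|^4$ for a uniformly convex flux. The weight $1/\sigma$ makes this quantity cubic, and makes the coefficient of $\mu$ in (\ref{Jac}) homogeneous of degree zero in the amplitude. The weight creates no error term, because $\sigma$ is a function of $(U,E)$. The tails of $\rho$ keep $\sigma$ from dropping abruptly as $x$ varies.

\section{Optimal Regularizing Effect with One Convex Entropy}\label{S-Reg}

Write $D_x^hu:=u(t,x+h)-u(t,x)$ and $D_t^hu:=u(t+h,x)-u(t,x)$, and let $\|\cdot\|_p$ be the norm of $L^p(\bR^2)$. The quantitative form of Theorem \ref{T-Main} is as follows.

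\begin{Thm}\label{T-Glob}
Under the assumptions of section \ref{S-Jac}, set $N:=|\mu|(\bR^2)+|\nu|(\bR^2)$ and $p:=2+\beta$. Then
$$
\|D_x^hu\|_p^p+\|D_t^hu\|_p^p\le CNh\qquad\hbox{ for each }h>0\,.
$$
\end{Thm}

\begin{proof}[Proof of Theorem \ref{T-Main} from Theorem \ref{T-Glob}]
Let $R\subset\Omega$ be a closed rectangle, with perimeter $|\pd R|$. Choose smooth functions $0\le\chi_n\le1$ supported in $R$, with $\chi_n\to\indc_R$ a.e. and $\|\nabla\chi_n\|_1\le2|\pd R|$. The measure
$$
\pd_t(\chi_n\eta(u))+\pd_x(\chi_nq(u))=\chi_n\mu+\eta(u)\pd_t\chi_n+q(u)\pd_x\chi_n
$$
has total variation at most $|\mu|(R)+C|\pd R|$, and so has its limit in the sense of distributions. The same argument applies to $\nu$. Since $a,\eta,q$ vanish at $0$, Theorem \ref{T-Glob} applies to $u\indc_R$, with $N\le|\mu|(R)+|\nu|(R)+C|\pd R|$. Each compact subset of $\Omega$ is covered by the interiors of finitely many such rectangles.
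\end{proof}

As in \cite{GP}, the resulting local bound is linear in the shift and affine in the mass of the entropy production; we do not track the numerical constants. Since $u$ is bounded, it also belongs to $B^{1/r,r}_{\infty,loc}$ for each $r\ge p$.

The convexity of the flux enters only through the function
\begin{equation}\label{Delta}
\begin{aligned}
\Delta(v,w):={}&(w-v)(q(w)-q(v))-(a(w)-a(v))(\eta(w)-\eta(v))\\
={}&\tfrac12\int_v^w\!\!\int_v^w(\eta'(r)-\eta'(s))(a'(r)-a'(s))\,drds\ \ge\ C^{-1}|w-v|^{p+1}\,.
\end{aligned}
\end{equation}
The equality follows by expanding the product. The inequality holds for $|v|,|w|\le M$, since the integrand is then at least $C^{-1}|r-s|^{1+\beta}$.

Theorem \ref{T-Glob} results from comparing two bounds on $J$, which we prove at the end of the section.

\begin{Lem}\label{L-Up}
One has $J\le CN/h$.
\end{Lem}

\begin{Lem}\label{L-Low}
One has
$$
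h^2J\ge\frac{4\gamma^2}{13}\iint\frac{\Delta(u(t,x),u(t,x+h))}{\sigma(t,x)}\,dxdt\,.
$$
\end{Lem}

\begin{proof}[Proof of Theorem \ref{T-Glob}]
The two lemmas and (\ref{Delta}) give, uniformly in $\kappa$,
\begin{equation}\label{Key}
\iint\frac{|D_x^hu|^{p+1}}{\sigma}\,dxdt\le CNh\,.
\end{equation}
Let $\omega(h):=\sup_{0<\xi\le h}\|D_x^\xi u\|_p$, which is finite. By the triangle inequality, $\|D_x^{hy}u\|_p\le(1+|y|)\omega(h)$ for each $y\in\bR$. Choosing $c=u(t,x)$ in (\ref{min}) gives
$$
\sigma\le\kappa+C\left(\int_\bR\rho(y)|D_x^{hy}u|^2dy\right)^{1/2}\,.
$$
By Minkowski's inequality in $L^{p/2}$, the last term has $L^p$ norm at most $C\omega(h)$. H\"older's inequality on the compact support $K$ of $D_x^hu$ now yields
$$
\|D_x^hu\|_p^{p+1}\le\|\sigma\|_{L^p(K)}\iint\frac{|D_x^hu|^{p+1}}{\sigma}\,dxdt\le CNh\left(\kappa|K|^{1/p}+\omega(h)\right)\,.
$$
Let $\kappa\to0$. Applying the result to every $\xi\in(0,h]$ in place of $h$, we get $\omega(h)^{p+1}\le CNh\,\omega(h)$, that is,
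$$
\omega(h)^p\le CNh\,.
$$

The estimate in time follows from the equation $U_t+A_x=\la\nu\ra$, which gives
$$
D_t^hu=D_t^h(u-U)-\int_0^hA_x(t+s,x)\,ds+Y\,,\qquad Y:=\int_0^h\la\nu\ra(t+s,x)\,ds\,.
$$
One has $u-U=-\int\rho(y)D_x^{hy}u\,dy$ and $hA_x=\sum_jb_jD_x^{jh}a(u)$. Hence the first two terms on the right are bounded by $C$ in $L^\infty$ and by $C\omega(h)$ in $L^p$. The measure $Y$ has total variation at most $Nh$, and the same equality shows that it is a function bounded by $C$. Thus $\|Y\|_p^p\le CNh$, and $\|D_t^hu\|_p^p\le CNh$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Up}]
It suffices to bound $J^\theta$, so in this proof $U,E,\sigma$ are the mollified quantities. Fix $t$ and a closed interval $I$ of length $h$, and let $x_0$ minimize $\sigma(t,\cdot)$ on $I$. Put $c:=U(t,x_0)$ and $g:=\theta*|u-c|$. As $\sum_jb_j=0$, we may subtract the constants $c$ and $\eta(c)$ from $u$ and $\eta(u)$ when applying (\ref{dx}). This gives
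$$
h(|U_x|+|E_x|)(t,x)\le C\sum_j|b_j|\,g(t,x+jh)\,.
$$
Now $I+jh\subset x_0+h[j-1,j+1]$, and $\sum_j|b_j|\indc_{[j-1,j+1]}\le C\rho$. Integrating over $I$, then using the Cauchy-Schwarz inequality and (\ref{min}), we find
$$
\int_I(|U_x|+|E_x|)(t,x)\,dx\le C\la g\ra(t,x_0)\le C\la\theta*\eta(u|c)\ra(t,x_0)^{1/2}\le C\sigma(t,x_0)\,.
$$
Thus $F:=(|U_x|+|E_x|)/\sigma$ satisfies $\int_IF(t,x)\,dx\le C$ for every $t$ and every interval $I$ of length $h$. Let $G:=\theta*(|\mu|+|\nu|)$, whose integral is $N$. By (\ref{Jac}) and Fubini's theorem,
$$
J^\theta\le\iint F\la G\ra\,dxdt=\frac1h\iint G(t,z)\sum_j\rho(j)\int_{z-(j+1)h}^{z-jh}F(t,x)\,dx\,dzdt\le\frac{CN}h\,.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Lemma \ref{L-Low}]
Write $u_j:=u(t,x+jh)$ and $w_j:=1/\sigma(t,x+jh)$. Since $\rho(y\pm1)\le9\rho(y)$, formula (\ref{min}) gives $\sigma(t,x\pm h)\le3\sigma(t,x)$. Hence
\begin{equation}\label{Slow}
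w_{j\pm1}\le3w_j\,.
\end{equation}
Since $\sum_jb_j=0$, bounded sequences $X,Z$ satisfy
$$
\Big(\sum_ib_iX_i\Big)\Big(\sum_jb_jZ_j\Big)=-\sum_{i<j}b_ib_j(X_j-X_i)(Z_j-Z_i)\,.
$$
Together with (\ref{dx}), this shows that
$$
h^2(U_xQ_x-A_xE_x)=-\sum_{i<j}b_ib_j\Delta(u_i,u_j)\,.
$$
Divide by $\sigma$ and integrate. In the term $(i,j)=(-n,d-n)$, replace $x$ by $x+nh$. We obtain
$$
h^2J=\sum_{d\ge1}\iint\Delta(u_0,u_d)\,W_d\,dxdt\,,\qquad W_d:=-\sum_{n\in\bZ}b_{-n}b_{d-n}w_n\,.
$$
The rearrangement is legitimate, because $w_n\le1/\kappa$ and the integrals of $\Delta(u_0,u_d)$ are bounded uniformly in $d$.

By (\ref{dx}), the coefficient $-b_{-n}b_{d-n}$ equals $\gamma^29^{1-d}$ for $0\le n\le d-1$. It equals $-\gamma^29^{1-d}9^{1-2k}$ for $n=-k$ and for $n=d-1+k$, where $k\ge1$. Using (\ref{Slow}) and $\sum_{k\ge1}9^{1-2k}3^k=9/26$, we get
$$
\frac{9^{d-1}}{\gamma^2}W_d=\sum_{n=0}^{d-1}w_n-\sum_{k\ge1}9^{1-2k}(w_{-k}+w_{d-1+k})\ge\Big(\frac12-\frac9{26}\Big)(w_0+w_{d-1})\,.
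$$
Thus every $W_d$ is positive, and $W_1\ge\frac4{13}\gamma^2w_0$. Since $\Delta\ge0$, it remains only to discard the terms with $d\ge2$.
\end{proof}

\section{Kinetic Formulation from One Convex Entropy}\label{S-Kin}

For a uniformly convex flux, a sign condition on the production of one uniformly convex entropy implies the same sign for all convex entropies \cite{Panov,DOW}. In \cite[section 5]{GP}, Golse and Perthame ask about the analogue for signed measures: does one entropy relation imply the kinetic equation (\ref{Kin})? Theorem \ref{T-Main} shows that it does.

\begin{Thm}\label{T-Kin}
Let $a,\eta\in C^2(\bR)$ satisfy $a''>0$ and $\eta''>0$, and let $q'=\eta'a'$. Let $u$ be a weak solution of $\pd_tu+\pd_xa(u)=0$ in an open set $\Omega$, with $|u|\le M$, such that $\pd_t\eta(u)+\pd_xq(u)$ is a signed Radon measure. Then there is a signed Radon measure $m$ on $\Omega\times[-M,M]$ such that
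$$
\pd_t\phi(u)+\pd_x\psi(u)=-\int\phi''(v)\,m(\cdot,\cdot,dv)\qquad\hbox{ for all }\phi\in C^2(\bR)\,,\ \psi'=\phi'a'\,.
$$
In particular, (\ref{Kin}) holds.
\end{Thm}

The passage from Besov regularity to entropy productions is the known commutator argument of \cite{CET}; compare \cite{GL} for the eikonal equation. We include it for completeness.

\begin{proof}
Let $V$ and $B$ be the averages of $u(t,\cdot)$ and $a(u(t,\cdot))$ over $[x,x+h]$, and set $H:=B-a(V)$. These functions are defined near any compact subset of $\Omega$ for small $h$. Since $hV_x=D_x^hu$ and $hV_t=-D_x^ha(u)$, the function $V$ is locally Lipschitz, and $V_t+\pd_xa(V)=-H_x$. Multiplying by $\phi'(V)$ gives
\begin{equation}\label{Comm}
\pd_t\phi(V)+\pd_x\psi(V)=-\pd_x(\phi'(V)H)+\phi''(V)HV_x\,.
\end{equation}
By Taylor's formula at $V$, the function $|H|$ is at most a constant times the variance of $u(t,\cdot)$ on $[x,x+h]$. Hence $|H|\le C\int_0^1|D_x^{hy}u|^2dy$. Theorem \ref{T-Main} with $\beta=1$ shows that, on compact sets, $H=O(h^{2/3})$ in $L^{3/2}$ and $V_x=O(h^{-2/3})$ in $L^3$.

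The measures $m_h:=-HV_x\,\delta_{V(t,x)}(dv)\,dxdt$ are therefore locally bounded as $h\to0$. Along a subsequence, they converge weakly-$*$ to a Radon measure $m$ on $\Omega\times[-M,M]$. Since $V\to u$ and $H\to0$ in $L^1_{loc}$, passing to the limit in (\ref{Comm}) proves the formula. For $\phi'\in C_c^\infty(\bR)$, this formula is (\ref{Kin}) tested with $\phi'(v)$.
\end{proof}

\end{document}
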